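# Post-Minkowskian limit and exact gravitational wave solutions of fourth order gravity: the nonlinear classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linearized equations of fourth order gravity propagate a massless graviton and two massive modes. We determine which fields $h$ are limits of $(g_\varepsilon-\eta)/\varepsilon$, where $g_\varepsilon$ are smooth exact vacuum metrics in harmonic coordinates. For any Lagrangian $f(R,R_{\alpha\beta}R^{\alpha\beta},R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta})$, convergence in $C^2$ gives only the known modes. For quadratic Lagrangians with arbitrary positive masses, we prove that convergence in $C^1$, which already fixes the motion of particles and light, preserves only the trace of the field equations. Every harmonic-gauge solution of that scalar equation is a limit. Hence helicities $0,\pm1,\pm2$ occur for every non-null wave vector, with no dispersion relation. The same fields are also uniform limits along families whose curvature tends to zero. Nothing similar happens in General Relativity.

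## 1 Introduction

The polarizations and the speed of gravitational waves are among the main tools for telling theories of gravity apart. They are usually computed by writing $g=\eta+\varepsilon h$ and discarding terms nonlinear in $h$. For fourth order gravity this gives a massless graviton, a massive scalar and a massive spin-two ghost [2, 3]. Stabile and Capozziello [1] solved the linear equations for a general function of the three curvature invariants and classified the polarization and helicity states. Later work made the classification gauge invariant and extended it to larger classes of theories [4, 5].

These analyses start from the linearized equations. The physical metric solves the nonlinear ones, whose Cauchy problem is well posed for quadratic Lagrangians [6, 7]. One should therefore ask which first-order fields the exact solutions actually produce.

Short waves are the natural source of a difference, because they act on the background as an effective fluid [8, 9]. In General Relativity the fluid is traceless and has nonnegative energy [10, 11]. Exact vacuum solutions converging to null dust spacetimes were constructed by Huneau and Luk [12] and by Touati [13], and these are the closest precedents for our method. In those examples the first derivatives of the metric do not converge. For higher-derivative theories, effective stress tensors have been computed by averaging [14–16]. To our knowledge, exact families have not been constructed there, and their limits have not been characterized.

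In this paper we give that characterization for quadratic gravity. It rests on two facts:

- A short graviton wave interfering with a short ghost wave acts as null dust of either sign, at an amplitude too small to be seen in the $C^1$ limit.
- On a bounded region, null dusts of both signs can imitate the source of any transverse-traceless field.

We use the reduction of Noakes [6] and the phase variables of nonlinear geometric optics [17].

Section 2 recalls the field equations. Section 3 states the results and proves the necessary conditions. The exact waves are constructed in Section 4, and their polarizations are discussed in Section 5. Section 6 contains the conclusions.

## 2 The field equations of fourth order gravity

We use the conventions of [1]: signature $(+---)$, $R^\alpha{}_{\beta\mu\nu}=\partial_\mu\Gamma^\alpha_{\beta\nu}-\dots$, and $R_{\mu\nu}=R^\sigma{}_{\mu\sigma\nu}$. The Lagrangian is a smooth function $f(X,Y,Z)$ of $X=R$, $Y=R_{\alpha\beta}R^{\alpha\beta}$ and $Z=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$, with $f(0)=0$ and $f_X(0)=1$. We assume that

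$$m_1^2=-\frac1{3f_{XX}(0)+2f_Y(0)+2f_Z(0)},\qquad m_2^2=\frac1{f_Y(0)+4f_Z(0)}$$

are finite and positive. Up to the Gauss–Bonnet term and terms of third order in the curvature, $f$ equals the *quadratic* Lagrangian $X+bX^2+cY$ with the same masses. Its vacuum equations (see e.g. [18]), divided by $c$, are

$$\mathcal E_{\mu\nu}:=(\Box+m_2^2)G_{\mu\nu}+\beta(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)R+\mathcal Q_{\mu\nu}(\mathrm{Ric},R)=0. \tag{2.1}$$

Here $G_{\mu\nu}$ is the Einstein tensor, $\beta=(m_1^2-m_2^2)/3m_1^2$, and

$$\mathcal Q_{\mu\nu}(P,\rho)=2R_{\mu\alpha\nu\beta}P^{\alpha\beta}-\tfrac12g_{\mu\nu}P_{\alpha\beta}P^{\alpha\beta}+(\beta-1)\rho\,(P_{\mu\nu}-\tfrac14g_{\mu\nu}\rho).$$

The trace of (2.1) is

$$(\Box+m_1^2)R=0. \tag{2.2}$$

Let $\Gamma_\nu=g_{\nu\sigma}g^{\alpha\beta}\Gamma^\sigma_{\alpha\beta}$, so that harmonic coordinates mean $\Gamma_\nu=0$. Following [6], introduce independent unknowns $S_{\mu\nu}$ and $\rho$, standing for $G_{\mu\nu}$ and $R$. With $P=S+\frac12\rho g$, the *reduced system* is

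$$R_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}=P_{\mu\nu},\tag{2.3}$$

$$(\Box+m_2^2)S_{\mu\nu}-\beta(m_1^2g_{\mu\nu}+\nabla_\mu\nabla_\nu)\rho+\mathcal Q_{\mu\nu}(P,\rho)=0,\tag{2.4}$$

$$(\Box+m_1^2)\rho=0.\tag{2.5}$$

The left side of (2.3) is $-\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}$ plus terms quadratic in $\partial g$. Differentiating (2.3) and (2.5) once gives a diagonal quasilinear wave system for $(g,\partial g,\rho,\partial\rho,S)$.

We use the standard local theory of such systems [6, 19]. Take $g$ near $\eta$, with $(g-\eta,\rho)\in H^{n+1}$, $S\in H^n$, $n\ge4$, and time derivatives one order less regular. Then there is a unique local solution. It continues while these norms stay bounded and $g$ stays near $\eta$. If the data and their dependence on parameters are smooth, so is the solution.

The constraints are $\Gamma_\nu$, $\Theta=g^{\mu\nu}S_{\mu\nu}+\rho$ and $\mathcal C_\nu=\nabla^\mu S_{\mu\nu}$.

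**Lemma 1** (cf. [6]). *Suppose a smooth solution of (2.3)–(2.5) has $\Gamma,\Theta,\mathcal C$ and their time derivatives equal to zero on a ball in $\{t=0\}$. Then $\Gamma=0$ and $\mathcal E=0$ in the domain of dependence of the ball.*

*Proof.* By (2.3),

$$U_{\mu\nu}:=G_{\mu\nu}-S_{\mu\nu}=\nabla_{(\mu}\Gamma_{\nu)}-\tfrac12g_{\mu\nu}(\Theta+\nabla\!\cdot\!\Gamma),\qquad R-\rho=\Theta+\nabla\!\cdot\!\Gamma .$$

The Bianchi identity $\nabla^\mu U_{\mu\nu}=-\mathcal C_\nu$ and the trace of (2.4) give

$$\Box\Gamma_\nu+R_{\nu\sigma}\Gamma^\sigma=\nabla_\nu\Theta-2\mathcal C_\nu,\qquad (\Box+m_2^2)\Theta+(\beta-1)\rho\Theta+2P^{\alpha\beta}\nabla_\alpha\Gamma_\beta=0 .$$

Subtracting (2.4) from the expression (2.1), and using (2.5), shows that $\mathcal E$ equals $(\Box+m_2^2)U+\beta(g\Box-\nabla\nabla)(R-\rho)$ plus terms linear in $\nabla\Gamma$ and $\Theta$. Now $\nabla^\mu\mathcal E_{\mu\nu}=0$ identically. Commuting derivatives, we find that $\Box\mathcal C$ is linear in $\Gamma,\nabla\Gamma,\nabla^2\Gamma,\Theta,\nabla\Theta$.

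Thus $(\Gamma,\nabla\Gamma,\Theta,\nabla\Theta,\mathcal C)$ solves a homogeneous linear wave system. Its data vanish, by the hypothesis and the two wave equations displayed above. So it vanishes in the domain of dependence, where $S=G$ and $\rho=R$. ∎

## 3 The post-Minkowskian limit

In the linear harmonic gauge

$$\partial^\mu h_{\mu\nu}=\tfrac12\partial_\nu\operatorname{tr}h\tag{3.1}$$

one has $R^{(1)}_{\mu\nu}=-\frac12\Box_\eta h_{\mu\nu}$. The linear equations solved in [1] are

$$\mathcal E^{(1)}[h]:=(\Box_\eta+m_2^2)G^{(1)}+\beta(\eta\Box_\eta-\partial\partial)R^{(1)}=0 .\tag{3.2}$$

A *vacuum family* is a family of smooth metrics $g_\varepsilon$, $0<\varepsilon<\varepsilon_0$, which solve the exact vacuum equations and $\Gamma_\nu=0$. Their domains must contain any given compact subset of $\mathbb R^4$ once $\varepsilon$ is small. We put $h_\varepsilon=(g_\varepsilon-\eta)/\varepsilon$. Convergence is always meant on compact sets, and $h$ denotes a smooth symmetric tensor on $\mathbb R^4$.

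The first theorem gives a setting in which the linear classification is exact.

**Theorem 2.** *For any $f$, if a vacuum family has $h_\varepsilon\to h$ in $C^2$, then $h$ satisfies (3.1) and (3.2). For quadratic $f$, every solution of (3.1) and (3.2) arises in this way.*

The second theorem is our main result.

**Theorem 3.** *For quadratic $f$, the following are equivalent.*

*(a) $h$ satisfies (3.1) and the single scalar equation*

$$(\Box_\eta+m_1^2)\,\Box_\eta\operatorname{tr}h=0.\tag{3.3}$$

*(b) Some vacuum family has $h_\varepsilon\to h$ in $C^1$.*

*(c) Some vacuum family has $h_\varepsilon\to h$ in $C^0$ and $g_\varepsilon\to\eta$ in $C^2$.*

In case (b) the Christoffel symbols divided by $\varepsilon$ converge uniformly. The first-order deflection of every geodesic is therefore the one computed from $h$. In case (c) the metric, the connection and the curvature all tend uniformly to their flat values.

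We prove the necessary conditions here and the converses in Section 4. In all cases (3.1) follows by dividing $\partial_\alpha(\sqrt{-g}\,g^{\alpha\beta})=0$ by $\varepsilon$ and taking the limit in distributions.

*Necessity in Theorem 2.* Integrate the field equations against a test tensor, and move the two outer derivatives onto it. The curvature is $O(\varepsilon)$, so the cubic and higher terms of $f$, and also $\mathcal Q$, contribute $O(\varepsilon^2)$. The curvature divided by $\varepsilon$ converges uniformly to the linearized curvature of $h$. This gives (3.2). ∎

*Proof that (b) or (c) implies (a).* In both cases

$$g_\varepsilon-\eta=O(\varepsilon),\qquad|\partial g_\varepsilon|^2=o(\varepsilon).\tag{3.4}$$

For (c) this follows from the inequality $\|\partial u\|_{C^0}^2\le C\|u\|_{C^0}\|u\|_{C^2}$ on a ball. In harmonic coordinates, (2.2) gives

$$\int\sqrt{-g}\,R\,(g^{\alpha\beta}\partial_\alpha\partial_\beta\phi+m_1^2\phi)=0$$

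for every test function $\phi$. The curvature has the form $\partial(a(g)\partial g)+O(|\partial g|^2)$, with $a$ smooth. Integrate by parts once. By (3.4), the terms with two factors $\partial g$ are $o(\varepsilon)$, and the remaining coefficients can be replaced by their flat values. Dividing by $\varepsilon$ gives $(\Box_\eta+m_1^2)R^{(1)}[h]=0$, which is (3.3). ∎

The same argument applied to $R_{\mu\nu}=0$ shows that, in General Relativity, (b) and (c) each imply all the linearized equations.

## 4 Gravitational wave solutions

From now on $f$ is quadratic. Let $\mathcal D$ be the linear space of fields $h$ that satisfy (3.1) and

$$\mathcal E^{(1)}[h]=\sum_{j=1}^NF_j\,k_j\otimes k_j,\qquad k_j\cdot k_j=0,\quad k_j\cdot\partial F_j=0,\tag{4.1}$$

for some $N\ge0$, constant nonzero covectors $k_j$ and smooth functions $F_j$. These are the linear fields of finitely many null dusts, with no condition on the signs of the densities. Rescaling $F_j$, we normalize $k_{j0}=j$. The spatial parts then satisfy $\mathbf k_j\pm\mathbf k_{j'}\ne0$ for $j\ne j'$.

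**Proposition 4.** *Let $h\in\mathcal D$ and let $K$ be compact. For every $L>0$ and all sufficiently small $\lambda>0$, there is a smooth vacuum metric near $K$, in harmonic coordinates, of the form*

$$g=\eta+\lambda Lh+\lambda^2\sum_je_j\operatorname{Re}\big(A_je^{ik_j\cdot x/\lambda}\big)+w .\tag{4.2}$$

*The tensors $e_j$ are constant. The amplitudes $A_j$ are smooth and independent of $\lambda$, and $|A_j|\le C_0\sqrt L$ with $C_0$ independent of $L$. The remainder satisfies*

$$\|w\|_{C^1(K)}=O(\lambda^{3/2}),\qquad \|w\|_{C^2(K)}=O(\lambda^{1/2}).$$

*If $N=0$, then $\|w\|_{C^2(K)}=O(\lambda^{3/2})$.*

The proof occupies Sections 4.1–4.4. There, constants may depend on $h,K,L$, but never on $\lambda$. Choose $T,R_0$ with $K\subset\{|t|<T,\ |\mathbf x|<R_0\}$. Let $\Omega$ be the ball $|\mathbf x|<R_0+2T$, and let $\chi\in C_c^\infty(\mathbb R^3)$ equal $1$ on $\Omega$.

### 4.1 The phases as independent variables

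As in [17], we let the unknowns depend also on $y\in\mathbb T^N$, and replace each derivative $\partial_\mu$ in the equations by

$$D_\mu=\partial_\mu+\lambda^{-1}\sum_jk_{j\mu}\,\partial/\partial y_j .$$

Substituting $y_j=y_j^0+k_j\cdot x/\lambda$ shows that this is the original system with a parameter $y^0$.

Write $\Delta=D_iD_i$. Fix a large integer $s$, and set

$$\|u\|_\kappa=\|(1-\Delta)^{\kappa/2}u\|_{H^s(\mathbb R^3\times\mathbb T^N)} .$$

Call the corresponding space $\mathsf X_\kappa$. The symbol of $(D_i)$ is $i\zeta$, where $\zeta=\xi+\lambda^{-1}\sum n_j\mathbf k_j$ is linear in the Fourier variables $(\xi,n)$. The inequality $\langle\zeta+\zeta'\rangle^\kappa\le C\langle\zeta\rangle^{|\kappa|}\langle\zeta'\rangle^\kappa$ and the algebra property of $H^s$ give

$$\|uv\|_\kappa\le C\|u\|_\tau\|v\|_\kappa\qquad(|\kappa|\le\tau).\tag{4.3}$$

We also have

$$\|\lambda D_iu\|_{H^{s-1}}\le C\|u\|_{H^s}.\tag{4.4}$$

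For explicit expansions we use three symbols:

- $\mathsf M$ is a function independent of $y$.
- $\mathsf{Osc}$ is a combination of the nonconstant harmonics $e^{\pm iy_j}$ and $e^{i(\pm y_j\pm y_{j'})}$.
- $O(\lambda^p)$ is a remainder of that size in every Sobolev norm in $(\mathbf x,y)$, together with its $\partial_t$ derivatives.

The coefficients in $\mathsf M$ and $\mathsf{Osc}$ are smooth, compactly supported in $\mathbf x$, and independent of $\lambda$. By the normalization of the $k_j$, each harmonic in $\mathsf{Osc}$ has $\sum n_j\mathbf k_j\neq0$. Hence

$$\|\mathsf{Osc}\|_\kappa\le C\lambda^{-\kappa}\qquad\text{for every real }\kappa.\tag{4.5}$$

### 4.2 The approximate solution

The fields $h$, $\bar S=G^{(1)}[h]$ and $\bar\rho=R^{(1)}[h]$ satisfy

$$\begin{gathered}\Box_\eta h=-2\bar S-\bar\rho\,\eta,\qquad(\Box_\eta+m_1^2)\bar\rho=0,\\ (\Box_\eta+m_2^2)\bar S-\beta(m_1^2\eta+\partial\partial)\bar\rho=\sum_jF_j\,k_j\otimes k_j .\end{gathered}\tag{4.6}$$

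Cut off their Cauchy data far away, cut off each $F_j$ by a function constant along $k_j$, and solve (4.6) again. By finite propagation speed, the fields now have compact spatial support for $|t|\le T$. They are unchanged near $[-T,T]\times\operatorname{supp}\chi$, so the linearized constraints still hold there.

Choose constant real symmetric tensors $e_j$ with

$$e_{j\mu\nu}k_j^\nu=0,\qquad \operatorname{tr}e_j=0,\qquad e_{j\mu\nu}e_j^{\mu\nu}=1 .$$

Let $\vartheta_j$ be a real spatial cutoff, constant along $k_j$ and equal to $1$ on $\operatorname{supp}F_j$. Let $\varphi_j$ solve $2k_j\cdot\partial\varphi_j=h^{\alpha\beta}k_{j\alpha}k_{j\beta}$ with zero initial value. Define

$$A_j=\sqrt L\,\Big(\vartheta_j-\frac{2it}{j}F_j\Big)e^{iL\varphi_j},\qquad B_j=-2\sqrt L\,F_j\,e^{iL\varphi_j}.$$

Then $|A_j|\le C_0\sqrt L$. With $\mathcal L_j=2ik_j\cdot\partial+Lh^{\alpha\beta}k_{j\alpha}k_{j\beta}$, we have

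$$\mathcal L_jB_j=0,\qquad\mathcal L_jA_j=-2B_j,\qquad\tfrac12\operatorname{Re}(A_j\bar B_j)=-LF_j .\tag{4.7}$$

The approximate solution is

$$\begin{aligned}g_a&=\eta+\lambda Lh+\lambda^2\sum_je_j\operatorname{Re}(A_je^{iy_j}),\\ S_a&=\lambda L\bar S+\lambda\sum_je_j\operatorname{Re}(B_je^{iy_j}),\qquad\rho_a=\lambda L\bar\rho .\end{aligned}\tag{4.8}$$

**Lemma 5.** *The fields (4.8) satisfy (2.3) and (2.5) up to $O(\lambda^2)$. They satisfy (2.4) up to $\lambda\,\mathsf{Osc}+O(\lambda^2)$.*

*Proof.* Since $k_j$ is null and $g_a^{\alpha\beta}=\eta^{\alpha\beta}-\lambda Lh^{\alpha\beta}+O(\lambda^2)$,

$$g_a^{\alpha\beta}D_\alpha D_\beta(Ae^{iy_j})=\lambda^{-1}(\mathcal L_jA)e^{iy_j}+O(1)$$

for any amplitude $A$. Also $Dg_a=O(\lambda)$. The claims for (2.3) and (2.5) now follow from (4.6) and (4.7). In (2.4), the term of order $\lambda^0$ vanishes because $\mathcal L_jB_j=0$.

At order $\lambda$, (2.4) contains three kinds of terms:

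1. The linear mean term $L\sum F_j\,k_j\otimes k_j$.
2. Terms with one oscillating factor, which are of type $\mathsf{Osc}$.
3. Products of an oscillation of $g_a$ and an oscillation of $S_a$, with both derivatives acting on the phases.

Only products with the same $j$ have a nonzero mean in $y$. Each is a contraction of $k_j\otimes k_j\otimes e_j\otimes e_j$ with two free indices. It vanishes unless both free indices are carried by $k_j$. In every quadratic term of $\Box S_{\mu\nu}$, at least one free index is carried by $S$, so these terms contribute no mean.

There remains $2R_{\mu\alpha\nu\beta}P^{\alpha\beta}$. From

$$R^{(1)}_{\mu\alpha\nu\beta}=\tfrac12(h_{\mu\beta,\alpha\nu}+h_{\alpha\nu,\mu\beta}-h_{\alpha\beta,\mu\nu}-h_{\mu\nu,\alpha\beta})\tag{4.9}$$

its diagonal terms are $\lambda\,k_{j\mu}k_{j\nu}\operatorname{Re}(A_je^{iy_j})\operatorname{Re}(B_je^{iy_j})$. By (4.7), their mean is $-\lambda LF_jk_{j\mu}k_{j\nu}$. This cancels the first kind of term. ∎

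The averaged source is bilinear in the metric amplitude $A_j$ and the Ricci amplitude $B_j$. This is why it can have either sign.

### 4.3 The constraints

A dot denotes the initial value of $D_t$. We place the data and the constraints in the following spaces:

| Quantity | Space |
|---|---|
| $(g-\eta,\dot g)$ and $(\rho,\dot\rho)$ | $\mathsf X_{3/2}\times\mathsf X_{1/2}$ |
| $(S,\dot S)$ | $\mathsf X_{1/2}\times\mathsf X_{-1/2}$ |
| $(\Gamma,\dot\Gamma)$ and $(\Theta,\dot\Theta)$ | $\mathsf X_{1/2}\times\mathsf X_{-1/2}$ |
| $(\mathcal C,\dot{\mathcal C})$ | $\mathsf X_{-1/2}\times\mathsf X_{-3/2}$ |

Eliminating second time derivatives by (2.3)–(2.5) makes the constraints a function $\Phi(d)$ of the data $d$, with $\Phi(0)=0$.

This map is analytic near $0$, with bounds uniform in $\lambda$. Indeed, by (4.3), power series in $g-\eta$ are bounded multipliers on $\mathsf X_\kappa$ for $|\kappa|\le3/2$. The only term in $\mathsf X_{-3/2}$ is $D^2S$, which appears in $\dot{\mathcal C}$ with such a coefficient. In each other product, at most one factor lies in $\mathsf X_{-1/2}$ and the rest lie in $\mathsf X_{1/2}$. The worst cases are $D^2g\cdot S$ and $Dg\cdot DS$.

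Let $d_a$ be the data of (4.8). We claim that

$$\|d_a\|=O(\lambda^{1/2}),\qquad\|\chi\Phi(d_a)\|=O(\lambda^{3/2}).\tag{4.10}$$

The first bound follows from (4.5). For the second, work near $\operatorname{supp}\chi$. The linear mean terms vanish there, and the leading oscillating terms vanish because $e_j$ is transverse and traceless. Hence, on (4.8),

$$\Gamma,\ \Theta=\lambda^2(\mathsf M+\mathsf{Osc})+O(\lambda^3),\qquad\mathcal C=\lambda\,\mathsf{Osc}+\lambda^2(\mathsf M+\mathsf{Osc})+O(\lambda^3).$$

Applying $D_t$ gives

$$D_t\Gamma,\ D_t\Theta=\lambda\,\mathsf{Osc}+O(\lambda^2),\qquad D_t\mathcal C=\mathsf{Osc}+\lambda\,\mathsf{Osc}+O(\lambda^2).$$

By (4.4) and (4.5), all these are $O(\lambda^{3/2})$ in their spaces. Eliminating the second time derivatives adds multiples of the errors in Lemma 5. Those errors are $O(\lambda^2)$ in $\mathsf X_0$ for (2.3) and (2.5), and in $\mathsf X_{-1}$ for (2.4). This proves (4.10).

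Next we invert $\Lambda=\Phi'(0)$ over $\Omega$, leaving $\rho$ and $\dot\rho$ unchanged. Take the correction to $S$ in the form $S_{0\nu}=p_\nu$, $S_{il}=\sigma\delta_{il}$, and similarly for $\dot S$. The linear equations are

$$\begin{aligned}\Theta&=p_0-3\sigma,&\mathcal C_0&=\dot p_0-D_ip_i,&\dot{\mathcal C}_0&=(\Delta-m_2^2)p_0-D_i\dot p_i,\\ \dot\Theta&=\dot p_0-3\dot\sigma,&\mathcal C_i&=\dot p_i-D_i\sigma,&\dot{\mathcal C}_i&=(\Delta-m_2^2)p_i-D_i\dot\sigma .\end{aligned}$$

The first two columns determine $\sigma,\dot\sigma,\dot p_\nu$ in terms of $p_\nu$. The last column becomes

$$\begin{aligned}(\tfrac23\Delta-m_2^2)p_0&=\dot{\mathcal C}_0+D_i\mathcal C_i-\tfrac13\Delta\Theta,\\(\Delta-m_2^2)p_i-\tfrac13D_iD_lp_l&=\dot{\mathcal C}_i+\tfrac13D_i(\mathcal C_0-\dot\Theta).\end{aligned}$$

Both operators on the left have inverses with symbols bounded by $C\langle\zeta\rangle^{-2}$.

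For the metric, let the trace-reversed correction have only $0\nu$ components $z_\nu$, with time derivatives $\dot z_\nu$. Put $\ell_\nu=-2S_{0\nu}+\eta_{0\nu}\operatorname{tr}S$, evaluated on the correction just found. The remaining equations are the triangular system

$$\dot z_i=\Gamma_i,\qquad\Delta z_i=\dot\Gamma_i-\ell_i,\qquad\Delta z_0=\dot\Gamma_0+D_i\Gamma_i-\ell_0,\qquad\dot z_0=\Gamma_0+D_iz_i .$$

To solve $\Delta z=u$ over $\Omega$, cut off the kernel $-1/(4\pi|\mathbf x|)$ smoothly at distances larger than the diameter of $\operatorname{supp}\chi$. Its Fourier transform, evaluated at $\zeta$, is bounded by $C\langle\zeta\rangle^{-2}$. Apply this multiplier to $\chi u$.

We have obtained an operator $\mathcal R$, bounded uniformly in $\lambda$, with $\Lambda\mathcal Ru=u$ over $\Omega$. Consider the map

$$\delta\longmapsto-\mathcal R\,\chi\,\big[\Phi(d_a+\delta)-\Lambda\delta\big].$$

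By (4.10), its Lipschitz constant on the ball $\|\delta\|\le\lambda^{1/2}$ is $O(\lambda^{1/2})$, and it moves the origin by $O(\lambda^{3/2})$. It therefore has a fixed point, and

$$\|\delta\|=O(\lambda^{3/2}),\qquad\Phi(d_a+\delta)=0\ \text{ over }\Omega .\tag{4.11}$$

Translating $d_a$ and $\chi$ in $(\mathbf x,y)$ translates $\delta$. A uniform contraction has a fixed point that depends smoothly on parameters, so $\delta$ belongs to every Sobolev space. We use (4.11) with $s+1$ in place of $s$.

### 4.4 The evolution

Solve the reduced system with data $d_a+\delta$. Write $g=\eta+\lambda\gamma$, $\rho=\lambda r$ and $S=\lambda\Sigma$, and put

$$u=(\gamma,r),\qquad v=(u,\lambda Du,\lambda\Sigma),\qquad W=(u,Du,\lambda D^2u,\Sigma,\lambda D\Sigma).$$

Here $D$ runs over all four derivatives. The system takes the form

$$g^{\alpha\beta}D_\alpha D_\beta u=\mathcal F_1(u,Du,\Sigma),\qquad g^{\alpha\beta}D_\alpha D_\beta\Sigma_{\mu\nu}=\beta D_\mu D_\nu r+\mathcal F_{2\,\mu\nu}(W).\tag{4.12}$$

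The functions $\mathcal F_1,\mathcal F_2$, and those introduced below, are smooth on bounded sets, uniformly for small $\lambda$. For example, the nonlinear terms $Dg\,DS$ and $D^2g\,S$ become $D\gamma\cdot\lambda D\Sigma$ and $\lambda D^2\gamma\cdot\Sigma$.

Apply $\lambda D$ to the first equation and multiply the second by $\lambda$. This gives

$$g^{\alpha\beta}D_\alpha D_\beta v=\mathcal F(W).\tag{4.13}$$

Energy estimates for (4.13) control every entry of $W$ except $\Sigma$. For that entry, write $g^{\alpha\beta}=\eta^{\alpha\beta}+\lambda n^{\alpha\beta}(\gamma)$ and

$$\lambda n^{\alpha\beta}D_\alpha D_\beta\Sigma=D_\alpha(n^{\alpha\beta}\lambda D_\beta\Sigma)-(D_\alpha n^{\alpha\beta})\,\lambda D_\beta\Sigma .$$

The second equation in (4.12) becomes

$$\eta^{\alpha\beta}D_\alpha D_\beta\Sigma=D_\alpha I^\alpha(W)+I(W).\tag{4.14}$$

By Lemma 5 and (4.5), the approximate solution satisfies (4.13) up to $O(\lambda)$ in $\mathsf X_0$. It satisfies (4.14) up to $O(\lambda)$ in $\mathsf X_{-1}$. Moreover $W_a$ and $\lambda D^2v_a$ are bounded in $\mathsf X_0$.

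We need two linear estimates for $0\le t\le T$. First, if $\|(\gamma,D\gamma)\|_0$ is bounded and $g^{\alpha\beta}D_\alpha D_\beta\psi=\mathcal G$, then

$$\|(\psi,D\psi)(t)\|_0\le C\|(\psi,D\psi)(0)\|_0+C\int_0^t\|\mathcal G\|_0 .\tag{4.15}$$

To prove this, divide by $g^{00}$, commute with at most $s$ derivatives in $(\mathbf x,y)$, and use the usual wave energy with $D$ in place of $\partial$. The coefficient derivatives $Dg=\lambda D\gamma$ are bounded. The variable part of each coefficient has a factor $\lambda$, and it multiplies some $D_iD_\beta\psi$. So the commutators are bounded by $C\|\lambda D_iD_\beta\psi\|_{H^{s-1}}\le C\|D\psi\|_0$, using (4.4).

Second, if $\eta^{\alpha\beta}D_\alpha D_\beta\psi=D_\alpha I^\alpha+I$, then

$$\|\psi(t)\|_0\le C\big(\|\psi\|_0+\|D_t\psi-I^0\|_{-1}\big)\big|_{t=0}+C\int_0^t\Big(\sum_\alpha\|I^\alpha\|_0+\|I\|_{-1}\Big).\tag{4.16}$$

Indeed, $\pi=D_t\psi-I^0$ satisfies $D_t\pi=\Delta\psi+D_iI^i+I$. One then differentiates $\|\psi\|_0^2+\|\pi\|_{-1}^2$ in time.

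Let $E(t)=\|W-W_a\|_0$. Equation (4.11) with $s+1$, together with (4.4), bounds $E(0)$ and the initial terms in (4.16) by $C\lambda^{1/2}$. The entry $\lambda D_t^2(u-u_a)$ is estimated from (4.12).

As long as $E\le1$, apply (4.15) to $v-v_a$ and (4.16) to $\Sigma-\Sigma_a$. Differences of the nonlinear functions are bounded by $CE$, by the usual composition estimate in $H^s$. The difference of the principal parts contributes

$$(n^{\alpha\beta}(\gamma)-n^{\alpha\beta}(\gamma_a))\,\lambda D_\alpha D_\beta v_a ,$$

which is also bounded by $CE$. Hence

$$E(t)\le C\lambda^{1/2}+C\int_0^tE ,$$

and Gronwall's inequality gives $E\le C\lambda^{1/2}$.

For small $\lambda$ this closes the assumption $E\le1$. For each fixed $\lambda$ it also bounds the norms in the continuation criterion of Section 2. The solution thus exists up to time $T$, and the same argument applies to negative times.

Now set $y_j=k_j\cdot x/\lambda$. Since $g=\eta+O(\lambda)$, the domain of dependence of $\Omega$ contains a neighbourhood of $K$. There $g$ is a harmonic vacuum metric, by (4.11) and Lemma 1.

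Sobolev embedding gives the stated bounds on $w=\lambda(\gamma-\gamma_a)$. If $N=0$, then $D=\partial$, and $E$ also controls $\partial_i\partial_\mu(\gamma-\gamma_a)$ uniformly. The derivative $\partial_t^2(\gamma-\gamma_a)$ is then controlled by (4.12). This proves Proposition 4. ∎

### 4.5 Superposition of null dusts

**Lemma 6.** *Every $h$ satisfying (3.1) and (3.3) is a $C^1$ limit, on compact sets, of elements of $\mathcal D$.*

*Proof. Step 1: removing the trace.* Let $\phi=2R^{(1)}[h]/m_1^2$, so that $(\Box_\eta+m_1^2)\phi=0$. The scalar mode of [1],

$$\tfrac13\big(\tfrac12\eta_{\mu\nu}-m_1^{-2}\partial_\mu\partial_\nu\big)\phi ,$$

solves (3.1) and (3.2), and has the same $R^{(1)}$ as $h$. After subtracting it, the remaining trace $\tau$ satisfies $\Box_\eta\tau=0$. Put

$$\xi_i=0,\qquad \xi_0=\tfrac12\int_0^t\tau\,dt'+\omega(\mathbf x),\qquad \nabla^2\omega=\tfrac12\partial_t\tau|_{t=0}.$$

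Then $\Box_\eta\xi=0$, and $2\partial_{(\mu}\xi_{\nu)}$ solves (3.1) and (3.2) and has trace $\tau$. Both subtracted fields lie in $\mathcal D$. We may therefore assume that $h$ is transverse and traceless (TT).

*Step 2: TT plane waves with spacelike wave vector lie in $\mathcal D$.* Let $h=e\cos(q\cdot x+\theta)$ with $q$ spacelike. Then $e$ is a traceless symmetric tensor on the Lorentzian three-space $q^\perp$. Such tensors are spanned by the products $k\otimes k$ with $k\in q^\perp$ null, because a quadratic form vanishing on the null cone is a multiple of the metric.

Now $\mathcal E^{(1)}[h]=-\frac12\Box_\eta(\Box_\eta+m_2^2)h$ is a constant multiple of $h$. The cosine is constant along each such $k$. Hence (4.1) holds.

*Step 3: these waves are dense among TT fields.* Write $h_{il}=\frac13h_{00}\delta_{il}+\varsigma_{il}$, with $\varsigma$ traceless. The TT condition is the symmetrizable hyperbolic system

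$$\partial_th_{00}=\partial_ih_{0i},\qquad\partial_th_{0i}=\tfrac13\partial_ih_{00}+\partial_l\varsigma_{li},\tag{4.17}$$

in which $\varsigma$ is a free source. Its characteristic speeds are $0$ and $\pm1/\sqrt3$.

Consider the open set of spacelike wave vectors with $\frac13|\mathbf q|^2<q_0^2<|\mathbf q|^2$. They are noncharacteristic, so every plane wave $\varsigma$ with such a wave vector extends to a TT plane wave.

Plane waves with wave vectors in an open set span a dense subspace of $C^\infty(\mathbb R^4)$. Indeed, a compactly supported distribution annihilating them has an entire Fourier transform that vanishes on an open real set, and so is zero. Subtracting finitely many waves from Step 2, we can thus make $\varsigma$ as small as we wish, in any $C^n$ norm on any fixed ball.

Let $h'$ solve (4.17) with $\varsigma=0$, and with the initial values of $h_{00},h_{0i}$ cut off far away. The local energy estimate makes $h-h'$ arbitrarily small in $C^1(K)$. Finally, $h'$ is a Fourier integral of TT plane waves with $q_0\in\{0,\pm|\mathbf q|/\sqrt3\}$ and rapidly decreasing amplitudes. These wave vectors are spacelike for $\mathbf q\ne0$, so the Riemann sums lie in $\mathcal D$. They converge to $h'$ in $C^1(K)$. ∎

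*End of the proofs of Theorems 2 and 3.* The converse in Theorem 2 is Proposition 4 with $N=0$, $L=1$ and $\lambda=\varepsilon$, applied on an exhausting sequence of compact sets.

For Theorem 3, first take $h\in\mathcal D$ and put $\varepsilon=\lambda L$. For fixed $L$, as $\varepsilon\to0$, (4.2) gives

$$\begin{gathered}\|h_\varepsilon-h\|_{C^1(K)}\le C_1L^{-1/2}+o(1),\\ \|h_\varepsilon-h\|_{C^0(K)}=o(1),\qquad\|g_\varepsilon-\eta\|_{C^2(K)}\le C_1L^{1/2}+o(1),\end{gathered}$$

with $C_1$ independent of $L$.

Now let $h$ satisfy (a), and let $K_n$ be balls exhausting $\mathbb R^4$. By Lemma 6, choose $h_n\in\mathcal D$ within $1/n$ of $h$ in $C^1(K_n)$. Then choose $L_n$ large for (b), or small for (c), so that the relevant term $C_1L_n^{\mp1/2}$ is at most $1/n$.

There are thresholds $\varepsilon_n\downarrow0$ such that, for $\varepsilon\le\varepsilon_n$, the $n$-th construction exists and all its $o(1)$ terms are at most $1/n$. Using that construction for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$ gives the required vacuum family. ∎

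## 5 Polarizations and helicity states in vacuum

Consider $h_{\mu\nu}=e_{\mu\nu}\cos(\omega t-kz)$, with $\omega\ne0$ and $q^2=\omega^2-k^2\ne0$. If $e$ is TT, condition (a) holds for every such $\omega$ and $k$.

Put $\mu=1-k^2/\omega^2$. The TT condition gives $e_{0\nu}=-(k/\omega)e_{3\nu}$ and $e_{11}+e_{22}=-\mu e_{33}$. With $e_+=\frac12(e_{11}-e_{22})$, equation (4.9) yields the tidal matrix

$$R^{(1)}_{0i0l}=\frac{\omega^2}2\begin{pmatrix}e_+-\frac12\mu e_{33}&e_{12}&\mu e_{13}\\ e_{12}&-e_+-\frac12\mu e_{33}&\mu e_{23}\\ \mu e_{13}&\mu e_{23}&\mu^2e_{33}\end{pmatrix}\cos(\omega t-kz).$$

Under rotations about the $z$-axis, $e_+\pm ie_{12}$, $e_{13}\pm ie_{23}$ and $e_{33}$ carry helicities $\pm2$, $\pm1$ and $0$. Since $\mu\neq0$, none of these five amplitudes is pure gauge.

Equation (3.3) allows a nonzero trace only for $q^2=m_1^2$ or $q^2=0$. The first case adds the scalar mode. The second gives the two modes of General Relativity, up to gauge. The full list of helicities is as follows; the middle rows merge if $m_1=m_2$.

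| Wave vector | Linear theory [1] and $C^2$ limit | $C^1$ limit |
|---|---|---|
| $q^2=0$ | $\pm2$ | $\pm2$ |
| $q^2=m_1^2$ | $0$ | $0,\ 0,\ \pm1,\ \pm2$ |
| $q^2=m_2^2$ | $0,\ \pm1,\ \pm2$ | $0,\ \pm1,\ \pm2$ |
| any other $q^2$, of either sign | none | $0,\ \pm1,\ \pm2$ |

The limits need not be plane waves. Let $\mathsf W_{\mu\alpha\nu\beta}$ be a constant tensor with the symmetries and vanishing traces of the Weyl tensor. For any smooth function $\phi$, the field

$$h_{\mu\nu}=\mathsf W_{\mu\alpha\nu\beta}\,\partial^\alpha\partial^\beta\phi$$

is TT, and hence is a limit of exact vacuum solutions.

Taking $\phi=\phi(\mathbf x-\mathbf vt)$ gives localized packets moving rigidly at any velocity, including $|\mathbf v|>1$. Taking $\phi$ with compact support in spacetime gives a wave that appears and then disappears. If such an $h$ is nonzero, so is its curvature $R^{(1)}_{\mu\nu}=-\frac12\Box_\eta h_{\mu\nu}$.

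These examples do not conflict with causality. Each $g_\varepsilon$ obeys a hyperbolic system. The later behaviour is encoded in the short waves of its initial data, which the limit does not retain.

## 6 Conclusions

We have determined the post-Minkowskian limits of exact vacuum solutions of quadratic gravity in harmonic coordinates. If $(g_\varepsilon-\eta)/\varepsilon$ converges with two derivatives, one obtains exactly the graviton and the two massive modes classified in [1]. If it converges with one derivative, only the trace equation remains. The same is true if it converges uniformly while $g_\varepsilon\to\eta$ in $C^2$. Weakness of the field alone therefore does not imply the dispersion relations of the linear theory.

The construction uses frequencies far above $m_1$ and $m_2$. It concerns fourth order gravity as an exact classical theory, and does not apply to an effective theory with a frequency cutoff. The solutions live on arbitrarily large bounded regions, and no claim is made about their behaviour at infinity.

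For Lagrangians with cubic or higher terms, we have proved only the necessary condition in Theorem 2. Their $C^1$ limits remain open, as do the limits in the spaces $C^{1,\alpha}$ between the two cases settled here.
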